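\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Resolvent and smoothing estimates]
{Resolvent and smoothing estimates\\ by integration along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chihara's uniform resolvent estimates for homogeneous elliptic Fourier multipliers, and of his global smoothing estimates for the associated dispersive equations. All of them follow from the integrability in time of the matrix elements of the propagator. This is proved ray by ray in the frequency space, with only the Plancherel formula and the Schwarz inequality. The symbol is never differentiated, and may be merely measurable.
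\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}

The subject of this paper is a family of weighted $L^2$ estimates for the resolvent and the propagator of a homogeneous elliptic Fourier multiplier. We derive them from a single inequality with an elementary proof.

Let $n\geqslant2$ and $m>1$. Let $p$ be a real-valued Borel function on $\R^n\setminus\{0\}$ such that
\begin{equation}
\label{equation:symbol}
p(r\omega)=r^mp(\omega)\quad(r>0,\ \omega\in\Sph),
\qquad
\inf_{\omega\in\Sph}|p(\omega)|>0.
\end{equation}
This includes the symbols $p=a^m$ of \cite{chihara2}, where $a$ is smooth and positive away from the origin and positively homogeneous of degree one. We write $D_t=-i\partial_t$, $D_x=-i\partial_x$ and $\jp{x}=(1+|x|^2)^{1/2}$. The unitary Fourier transform of $f$ is $\hat f$. Without subscripts, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\R^n)$. The initial value problem
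\[
D_tu-p(D_x)u=f(t,x)\quad\text{in }\R^{1+n},
\qquad
u(0,x)=\phi(x)\quad\text{in }\R^n
\]
is solved by
\[
u(t)=e^{itp(D_x)}\phi+iGf(t),
\qquad
Gf(t)=\int_0^te^{i(t-t')p(D_x)}f(t')\,dt'.
\]

Global smoothing estimates for $p(\xi)=|\xi|^2$ go back to Kato and Yajima \cite{ky} and to Ben-Artzi and Klainerman \cite{bk}. For smooth symbols, the two theorems below are Theorems~1.1 and 1.2 of Chihara \cite{chihara2}, whose labels we keep. He had obtained the TYPE-I estimates earlier in \cite{chihara1}, for symbols of real principal type.

The proof in \cite{chihara2} passes through the Stein--Weiss inequality, two weighted commutator lemmas, three restriction estimates on the level sets of $p$, and a case analysis in the spectral parameter. Ruzhansky and Sugimoto \cite{rs1,rs2} reduce smoothing estimates to model equations by canonical transforms. Their method needs a conic localization, separate model estimates for $e^{itp(D_x)}$ and for $G$, and the weighted boundedness of the transforms, which rests on a multiplier theorem of Kurtz and Wheeden. Related resolvent estimates have been obtained from Mourre's commutator theory by Hoshiro \cite{hoshiro} and by Mizutani and Yao \cite{my}.

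Our purpose is to prove both theorems without any of these tools. In particular, we use no trace theorem, Hardy inequality, singular integral, interpolation or pseudodifferential calculus. On the other hand, ellipticity is essential to our argument, so it does not recover the nonelliptic results of \cite{chihara1,rs1,rs2}. The statements are as follows.

\begin{theorem}
\label{theorem:main}
Let $n\geqslant2$, and assume \eqref{equation:symbol}.
\begin{description}
\item[TYPE-I] If $m>1$ and $\delta>1/2$, then
\begin{align*}
\|\jp{x}^{-\delta}|D_x|^{(m-1)/2}e^{itp(D_x)}\phi\|_{L^2(\R^{1+n})}
&\leqslant C\|\phi\|,
\\
\|\jp{x}^{-\delta}|D_x|^{m-1}Gf\|_{L^2(\R^{1+n})}
&\leqslant C\|\jp{x}^{\delta}f\|_{L^2(\R^{1+n})}.
\end{align*}
\item[TYPE-II] If $1<m<n$, then
\begin{align*}
\|\jp{x}^{-m/2}\jp{D_x}^{(m-1)/2}e^{itp(D_x)}\phi\|_{L^2(\R^{1+n})}
&\leqslant C\|\phi\|,
\\
\|\jp{x}^{-m/2}\jp{D_x}^{m-1}Gf\|_{L^2(\R^{1+n})}
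&\leqslant C\|\jp{x}^{m/2}f\|_{L^2(\R^{1+n})}.
\end{align*}
\end{description}
\end{theorem}

\begin{theorem}
\label{theorem:resolvent}
Let $n\geqslant2$, and assume \eqref{equation:symbol}.
\begin{description}
\item[TYPE-I] If $m>1$ and $\delta>1/2$, then
\[
\sup_{\zeta\in\mathbb{C}\setminus\R}
\bigl|\bigl(|D_x|^{m-1}(\zeta-p(D_x))^{-1}f,g\bigr)\bigr|
\leqslant C\|\jp{x}^{\delta}f\|\,\|\jp{x}^{\delta}g\|.
\]
\item[TYPE-II] If $1<m<n$, then
\[
\sup_{\zeta\in\mathbb{C}\setminus\R}
\bigl|\bigl(\jp{D_x}^{m-1}(\zeta-p(D_x))^{-1}f,g\bigr)\bigr|
\leqslant C\|\jp{x}^{m/2}f\|\,\|\jp{x}^{m/2}g\|.
\]
\end{description}
\end{theorem}

All six inequalities are consequences of the next one.

\begin{lemma}
\label{theorem:key}
Assume \eqref{equation:symbol}. Let $1/2<s<n/2$, and let $b\in C^1(0,\infty)$ satisfy
\begin{equation}
\label{equation:b}
|b(r)|+r|b'(r)|\leqslant C(r^{m-1}+r^{m-2s}).
\end{equation}
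Then, for $f,g\in C_0^\infty(\R^n)$,
\begin{equation}
\label{equation:key}
\int_{\R}\bigl|\bigl(b(|D_x|)e^{itp(D_x)}f,g\bigr)\bigr|\,dt
\leqslant C\|\jp{x}^sf\|\,\|\jp{x}^sg\|.
\end{equation}
\end{lemma}

The pairing here means $\int b(|\xi|)e^{itp(\xi)}\hat f(\xi)\overline{\hat g(\xi)}\,d\xi$, which converges absolutely. The idea of the proof is that, on the ray $\xi=r\omega$, the phase $tp(\xi)$ equals $tp(\omega)\tau$ with $\tau=r^m$. The contribution of the ray is therefore a one-dimensional Fourier transform evaluated at $p(\omega)t$. When we integrate its modulus in $t$, all that is left of the symbol is the bounded factor $1/|p(\omega)|$.

The individual ingredients are known. The substitution $\tau=r^m$ is the usual one behind one-dimensional smoothing; see \cite{kpv} and the comparison principle of \cite{rs1}. Chihara \cite[Section~3]{chihara2} already applies a one-dimensional embedding along rays to prove the H\"older continuity of traces. Our embedding is the Carlson--Beurling inequality \cite{beurling,carlson}, and the dyadic decomposition in $x$ is that of Agmon and H\"ormander \cite{ah}. Wiener algebra norms are used in dispersive theory by Beceanu and Goldberg \cite{bg}, among others. What we add is the observation that these devices give \eqref{equation:key} directly. We are not aware of an earlier statement of this inequality, or of the two theorems for measurable symbols.

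Before proving Lemma~\ref{theorem:key}, we deduce the theorems from it. This step is a form of Kato's argument \cite{kato}, which we give in full.

\begin{proof}[Proof of Theorems~\ref{theorem:main} and \ref{theorem:resolvent}]
Choose
\begin{alignat*}{3}
b(r)&=r^{m-1},&\qquad s&=\min\{\delta,3/4\}&\qquad&\text{for TYPE-I},
\\
b(r)&=(1+r^2)^{(m-1)/2},& s&=m/2&&\text{for TYPE-II}.
\end{alignat*}
In both cases $1/2<s<n/2$ and \eqref{equation:b} holds. Put $B=b(|D_x|)$, $U(t)=e^{itp(D_x)}$ and $w=\jp{x}^s$. Since $s\leqslant\delta$ for TYPE-I, it suffices to prove all the estimates with the weight $w$.

If $\pm\im\zeta<0$, then
\[
\frac1{\zeta-p(\xi)}=i\int_0^{\pm\infty}e^{-it\zeta}e^{itp(\xi)}\,dt,
\]
and $|e^{-it\zeta}|\leqslant1$ on the range of integration. So \eqref{equation:key} gives Theorem~\ref{theorem:resolvent} for $f,g\in C_0^\infty(\R^n)$. The general case follows by density, because $B(\zeta-p(D_x))^{-1}$ is bounded on $L^2(\R^n)$ for each nonreal $\zeta$.

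Now let $f(t,x)$ and $g(t,x)$ be finite sums of products $\alpha(t)v(x)$, where $\alpha\in L^\infty(\R)$ has compact support and $v\in C_0^\infty(\R^n)$. For an interval $I\subset\R$, set
\[
\Lambda_I(f,g)=\iint_{t-t'\in I}\bigl(BU(t-t')f(t'),g(t)\bigr)\,dt'\,dt.
\]
By \eqref{equation:key}, each term of this expression is a scalar convolution form with an integrable kernel. Apply the Plancherel formula in $t$ to each term. With $\mathscr{F}_t$ denoting the unitary Fourier transform in time, we get
\[
\Lambda_I(f,g)=\int_\R\int_Ie^{-it\tau}
\bigl(BU(t)\mathscr{F}_tf(\tau),\mathscr{F}_tg(\tau)\bigr)\,dt\,d\tau.
\]
Hence \eqref{equation:key} and the Schwarz inequality yield
\begin{equation}
\label{equation:lambda}
\begin{split}
|\Lambda_I(f,g)|
&\leqslant C\int_\R\|w\mathscr{F}_tf(\tau)\|\,\|w\mathscr{F}_tg(\tau)\|\,d\tau
\\
&\leqslant C\|wf\|_{L^2(\R^{1+n})}\|wg\|_{L^2(\R^{1+n})}.
\end{split}
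\end{equation}
Let $f_\pm$ equal $f$ for $\pm t>0$ and $0$ elsewhere. For $\phi\in C_0^\infty(\R^n)$ we have
\begin{align*}
(BGf,g)_{L^2(\R^{1+n})}
&=\Lambda_{(0,\infty)}(f_+,g)-\Lambda_{(-\infty,0)}(f_-,g),
\\
\bigl|(B^{1/2}U(\cdot)\phi,g)_{L^2(\R^{1+n})}\bigr|^2
&\leqslant\|\phi\|^2\,\Bigl\|\int_\R B^{1/2}U(-t)g(t)\,dt\Bigr\|^2
=\|\phi\|^2\Lambda_\R(g,g).
\end{align*}
By \eqref{equation:lambda} and duality, Theorem~\ref{theorem:main} holds for such $\phi$ and $f$. These data are dense. If $\phi_j\to\phi$ in $L^2(\R^n)$ and $wf_j\to wf$ in $L^2(\R^{1+n})$, then $B^{1/2}U(t)\phi_j\to B^{1/2}U(t)\phi$ and $BGf_j(t)\to BGf(t)$ in $H^{1-m}(\R^n)$, locally uniformly in $t$. The estimates therefore extend to all data.
\end{proof}

The rest of the paper proves Lemma~\ref{theorem:key}. Section~\ref{section:wiener} recalls two one-dimensional inequalities. In Section~\ref{section:rays} we apply them on each ray, and in Section~\ref{section:sum} we add up the dyadic pieces.

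\section{Wiener algebra estimates}
\label{section:wiener}

For a compactly supported $h\in C^1(\R)$, set
\[
\check h(t)=\frac1{2\pi}\int_\R e^{it\tau}h(\tau)\,d\tau,
\qquad
\|h\|_A=\int_\R|\check h(t)|\,dt.
\]
The first inequality below is that of Carlson and Beurling.

\begin{lemma}
For compactly supported $h,k\in C^1(\R)$ and any $L>0$,
\begin{gather}
\label{equation:carlson}
\|h\|_A^2\leqslant\int_\R\bigl(L|h|^2+L^{-1}|h'|^2\bigr)\,d\tau,
\\
\label{equation:algebra}
\|h\bar k\|_A\leqslant\|h\|_A\|k\|_A.
\end{gather}
\end{lemma}

\begin{proof}
By the Schwarz inequality and the Plancherel formula,
\[
\|h\|_A^2
\leqslant\int_\R\frac{dt}{L^2+t^2}\int_\R(L^2+t^2)|\check h|^2\,dt
=\frac1{2L}\int_\R\bigl(L^2|h|^2+|h'|^2\bigr)\,d\tau.
\]
The transform of $h\bar k$ is the convolution of $\check h(t)$ with $\overline{\check k(-t)}$, which gives \eqref{equation:algebra}.
\end{proof}

\section{Estimates along rays}
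\label{section:rays}

From now on $\lambda$ runs over $\{2^j\mid j\in\mathbb{Z}\}$. Fix a nonnegative $\psi\in C_0^\infty((1/2,2))$ with $\sum_\lambda\psi(r/\lambda)^3=1$ for all $r>0$. On the annulus $\Omega_\lambda=\{\lambda/2<|\xi|<2\lambda\}$ we use the coordinates $(\tau,\omega)$ given by
\begin{equation}
\label{equation:polar}
\xi=\lambda r\omega,\qquad r=\tau^{1/m}\in(1/2,2),\qquad
d\xi=\frac{\lambda^n}{m}\,r^{n-m}\,d\tau\,d\omega.
\end{equation}
If $f\in L^2(\R^n)$ has compact support, then $\hat f$ is smooth, and we define
\[
f_{\lambda,\omega}(\tau)=\psi(r)\hat f(\lambda r\omega),
\qquad
N_\lambda(f)=\Bigl(\lambda^n\int_{\Sph}\|f_{\lambda,\omega}\|_A^2\,d\omega\Bigr)^{1/2}.
\]
Here $f_{\lambda,\omega}$ is extended by zero outside $(2^{-m},2^m)$. Each $N_\lambda$ is a seminorm. The first lemma of this section eliminates the symbol $p$ from the problem.

\begin{lemma}
\label{theorem:reduction}
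Under the assumptions of Lemma~\ref{theorem:key},
\[
\int_{\R}\bigl|\bigl(b(|D_x|)e^{itp(D_x)}f,g\bigr)\bigr|\,dt
\leqslant C\sum_\lambda(\lambda^{-1}+\lambda^{-2s})N_\lambda(f)N_\lambda(g).
\]
\end{lemma}

\begin{proof}
Set $b_\lambda(\tau)=\psi(r)r^{n-m}b(\lambda r)$ and $h_{\lambda,\omega}=b_\lambda f_{\lambda,\omega}\overline{g_{\lambda,\omega}}$. Insert the partition of unity and use \eqref{equation:polar}. Since $p(\xi)=\lambda^mp(\omega)\tau$,
\[
\bigl(b(|D_x|)e^{itp(D_x)}f,g\bigr)
=\frac{2\pi}{m}\sum_\lambda\lambda^n\int_{\Sph}
\check h_{\lambda,\omega}\bigl(\lambda^mp(\omega)t\bigr)\,d\omega.
\]
By \eqref{equation:b}, and \eqref{equation:carlson} with $L=1$, we have $\|b_\lambda\|_A\leqslant C\lambda^m(\lambda^{-1}+\lambda^{-2s})$. Hence \eqref{equation:symbol} and \eqref{equation:algebra} give
\[
\int_\R\bigl|\check h_{\lambda,\omega}\bigl(\lambda^mp(\omega)t\bigr)\bigr|\,dt
=\frac{\|h_{\lambda,\omega}\|_A}{\lambda^m|p(\omega)|}
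\leqslant C(\lambda^{-1}+\lambda^{-2s})\|f_{\lambda,\omega}\|_A\|g_{\lambda,\omega}\|_A.
\]
The Schwarz inequality in $\omega$ finishes the proof.
\end{proof}

The second lemma bounds $N_\lambda$ on functions supported in a ball.

\begin{lemma}
\label{theorem:ball}
Let $R\geqslant1$, and let $f\in L^2(\R^n)$ vanish for $|x|>R$. Then, with $C$ independent of $R$ and $\lambda$,
\begin{gather}
\label{equation:ball1}
\sum_{\lambda\geqslant1}\lambda^{-1}N_\lambda(f)^2\leqslant CR\|f\|^2,
\\
\label{equation:ball2}
N_\lambda(f)^2\leqslant C\min\{\lambda R,(\lambda R)^n\}\|f\|^2.
\end{gather}
\end{lemma}

\begin{proof}
Put $L=1+\lambda R$. At the point $\xi=\lambda r\omega\in\Omega_\lambda$,
\[
|f_{\lambda,\omega}|\leqslant C|\hat f|,
\qquad
|f_{\lambda,\omega}'|\leqslant C\bigl(|\hat f|+\lambda|\nabla\hat f|\bigr)
\leqslant CL\bigl(|\hat f|+R^{-1}|\nabla\hat f|\bigr).
\]
Apply \eqref{equation:carlson} with this $L$, and integrate in $\omega$ using \eqref{equation:polar}. The result is
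\begin{equation}
\label{equation:energy}
N_\lambda(f)^2\leqslant C(1+\lambda R)E_\lambda,
\qquad
E_\lambda=\int_{\Omega_\lambda}\bigl(|\hat f|^2+R^{-2}|\nabla\hat f|^2\bigr)\,d\xi.
\end{equation}
No point lies in more than two of the annuli, so the Plancherel formula gives
\[
\sum_\lambda E_\lambda\leqslant2\bigl(\|f\|^2+R^{-2}\|\,|x|f\|^2\bigr)\leqslant4\|f\|^2.
\]
With \eqref{equation:energy}, this proves \eqref{equation:ball1}, and also \eqref{equation:ball2} when $\lambda R\geqslant1$. Finally,
\[
|\hat f|+R^{-1}|\nabla\hat f|\leqslant C\|f\|_{L^1(\R^n)}\leqslant CR^{n/2}\|f\|.
\]
Thus $E_\lambda\leqslant C(\lambda R)^n\|f\|^2$, which proves \eqref{equation:ball2} when $\lambda R<1$.
\end{proof}

\section{High and low frequency estimates}
\label{section:sum}

It remains to pass from balls to the weight $\jp{x}^s$.

\begin{proof}[Proof of Lemma~\ref{theorem:key}]
We have $\lambda^{-1}\leqslant\lambda^{-2s}$ for $\lambda<1$. By Lemma~\ref{theorem:reduction} and the Schwarz inequality in $\lambda$, it is therefore enough to show that, for $f\in C_0^\infty(\R^n)$,
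\begin{equation}
\label{equation:goal}
\sum_{\lambda\geqslant1}\lambda^{-1}N_\lambda(f)^2
+\sum_\lambda\lambda^{-2s}N_\lambda(f)^2
\leqslant C\|\jp{x}^sf\|^2.
\end{equation}
Let $R$ run over $1,2,4,\dotsc$. Let $\chi_1$ be the characteristic function of $\{|x|<1\}$, and $\chi_R$ that of $\{R/2\leqslant|x|<R\}$ for $R\geqslant2$. Set $c_R=R^s\|\chi_Rf\|$. Then $f=\sum_R\chi_Rf$ is a finite sum, and
\[
\sum_Rc_R^2\leqslant4^s\|\jp{x}^sf\|^2.
\]

For the first sum in \eqref{equation:goal}, the triangle inequality, \eqref{equation:ball1} and $s>1/2$ give
\[
\Bigl(\sum_{\lambda\geqslant1}\lambda^{-1}N_\lambda(f)^2\Bigr)^{1/2}
\leqslant C\sum_RR^{1/2-s}c_R
\leqslant C\Bigl(\sum_Rc_R^2\Bigr)^{1/2}.
\]

For the second sum, the triangle inequality and \eqref{equation:ball2} give
\[
\lambda^{-s}N_\lambda(f)\leqslant C\sum_RK(\lambda R)c_R,
\qquad
K(y)=\min\{y^{1/2-s},y^{n/2-s}\}.
\]
The number $\kappa=\sum_{j\in\mathbb{Z}}K(2^j)$ is finite because $1/2<s<n/2$. By the Schwarz inequality in $R$,
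\[
\sum_\lambda\lambda^{-2s}N_\lambda(f)^2
\leqslant C\kappa\sum_\lambda\sum_RK(\lambda R)c_R^2
=C\kappa^2\sum_Rc_R^2.
\]
This proves \eqref{equation:goal}, and with it Lemma~\ref{theorem:key} and both theorems.
\end{proof}

\end{document}
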